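\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Le}{Lemma}[section]
\newtheorem{Theo}[Le]{Theorem}
\newtheorem*{TheoB}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Le]{Definition}
\newtheorem{Bem}[Le]{Remark}

\title[Nilpotence and the test module filtration]{A direct proof of the nilpotence criterion for the test module filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
St\"abler determined which of the maps $\kappa^e f^a$ act on a graded piece of the test module filtration of a Cartier module $(M,\kappa)$, and which of them act nilpotently. We deduce his theorem from the definition of test modules alone. The presentation by test elements, Skoda's theorem and discreteness of the filtration are not used. Instead we observe that any two test modules with positive exponents are generated, over their respective Cartier algebras, by their intersection.
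\end{abstract}

\maketitle

\section*{Introduction}

Let us begin with the polynomial ring $R=\mathbb{F}_p[x]$ and the linear map $\kappa\colon F_\ast R\to R$ with $\kappa(x^{p-1})=1$ and $\kappa(x^i)=0$ for $0\leq i<p-1$. The test ideals of $f=x$ are $\tau(R,x^t)=(x^{\lfloor t\rfloor})$, so the first jump occurs at $t=1$, with quotient $R/(x)$. The map $\kappa x^a$ descends to this quotient precisely when $a\geq p-1$. It induces the identity for $a=p-1$ and zero for all larger $a$.

\subsection*{The nilpotence criterion}
St\"abler \cite{St17} showed that this pattern persists for any Cartier module $(M,\kappa)$, any $f\in R$ and any non-zero graded piece
\[Gr^\lambda M=\tau(M,f^{\lambda-\eps})/\tau(M,f^\lambda),\qquad 0<\eps\ll 1,\]
of the test module filtration. The aim of this note is to give a direct proof of his result.

\begin{TheoB}[cf.\ Theorem \ref{Main}]
Suppose that $R$ is essentially of finite type over an $F$-finite field. Let $\lambda$ be an $F$-jumping number of a Cartier module $(M,\kappa)$ along $f\in R$, and let $e\geq1$ and $a$ be integers. Then $\kappa^ef^a$ induces a Cartier structure on $Gr^\lambda M$ exactly when $a\geq\lceil\lambda(p^e-1)\rceil$. This structure is non-nilpotent exactly when $a=\lambda(p^e-1)$. Hence it is always nilpotent if $p$ divides the denominator of $\lambda$.
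\end{TheoB}

As in \cite{St17}, the module $M$ may have embedded primes and need not be $F$-pure, and $f$ may be a zero-divisor on $M$. The assumption on $R$ guarantees that the objects in the statement are defined. It has no further role in our proof, which applies whenever the test modules exist and treats $\tau(M,f^\mu)/\tau(M,f^\lambda)$ for every $0<\mu<\lambda$. The same lemmas also give the description of test modules in \cite[Theorem 2.6]{St17} (see Theorem \ref{Description}).

\subsection*{The method and its relation to earlier work}
Both the original proof and ours pass through the identity
\begin{equation}\tag{$\ast$}\label{Star}
\kappa^ef^a\,\tau(M,f^t)=\tau(M,f^{s}),\qquad s=\frac{t+a}{p^e}.
\end{equation}
In \cite[Lemmas 2.1 and 2.2]{St17} it is obtained from two results of Blickle and St\"abler: the presentation of $\tau$ by a sequence of test elements and the $F$-pure parts of the modules $H^0_\eta(M)$ (\cite[Theorem 3.4]{BS19}), and Skoda's theorem (\cite[Proposition 4.1]{BS19}). Discreteness of the filtration then enters in the proof of \cite[Theorem 2.3]{St17}. The earlier treatment of the case $a=0$ in \cite[Proposition 3.2]{St16} also uses test elements.

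Our contribution is to remove these inputs. The local condition in the definition of $\tau(M,f^t)$ turns out to be independent of $t>0$ and stable under finite intersections. By minimality, $\tau(M,f^t)\cap\tau(M,f^s)$ therefore generates both test modules. Written in terms of this intersection, the two sides of \eqref{Star} are the same sum.

The other ideas are borrowed. The shift of the summation index is that of \cite[Lemma 2.1]{St17}. Lemma \ref{Generation} is a module version of the standard fact that a test ideal in a domain is generated, over the Cartier algebra, by any of its non-zero elements (see e.g.\ \cite{Sch11}, and cf.\ \cite[Theorem 3.11]{Bli13}). Iterating a single map in order to approach the exponent $a/(p^e-1)$ is familiar from \cite{BMS09} and \cite{KLZ09}. Finally, Takeuchi \cite{Tak26} has recently related jumping exponents of $F$-pure Cartier modules to Bernstein-Sato roots. He uses a different test module, which agrees with $M$ away from $V(f)$ and recovers the usual one when $M$ is $F$-regular and $f$ is $M$-regular.

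\section{Test modules and large submodules}

Let $R$ be a noetherian $F$-finite ring of characteristic $p>0$ and let $f\in R$. We fix a \emph{Cartier module} $(M,\kappa)$, that is, a finitely generated $R$-module $M$ with an additive map $\kappa\colon M\to M$ such that $r\kappa=\kappa r^p$ for all $r\in R$. If $N\subseteq M$ is an $R$-submodule, then so is $\kappa N$. For a prime $\eta$, the map $\kappa$ extends to $M_\eta$ by $\kappa(m/r^p)=\kappa(m)/r$, and $(\kappa N)_\eta=\kappa(N_\eta)$. We write $H_\eta=H^0_\eta(M)_\eta$ for the module of elements of $M_\eta$ that are killed by a power of $\eta$. The relation $r\kappa=\kappa r^p$ shows that $\kappa H_\eta\subseteq H_\eta$.

For $t\geq0$ let $\cC(t)$ be the Cartier algebra with $\cC(t)_0=R$ and
\[\cC(t)_n=\kappa^nf^{\lceil tp^n\rceil}R\qquad(n\geq1).\]
This is a graded ring under composition, and $\cC(t)_+$ denotes its part of positive degree. Exponents may be taken rational throughout or real throughout. An inclusion $A\subseteq B$ of $\cC(t)$-modules is a \emph{nil-isomorphism} if $\cC(t)_+^hB\subseteq A$ for some $h$.

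\begin{Def}[{\cite[Definition 1.10]{BS19}, \cite[Definition 1.3]{St17}}]\label{DefTau}
Consider the $\cC(t)$-submodules $N\subseteq M$ such that $H^0_\eta(N)_\eta=N_\eta\cap H_\eta\subseteq H_\eta$ is a nil-isomorphism for all associated primes $\eta$ of the $R$-module $M$. The smallest one is the \emph{test module} $\tau(M,f^t)$, which we abbreviate to $\tau_t$. A number $\lambda>0$ is an \emph{$F$-jumping number} if $\tau_t\neq\tau_\lambda$ for all $0\leq t<\lambda$.
\end{Def}

In order to speak of the filtration we assume from now on that the $\tau_t$ exist. This holds if $R$ is essentially of finite type over an $F$-finite field (\cite[Theorems 3.4 and 3.6]{BS19}). We use nothing about their construction.

\begin{Def}
An $R$-submodule $N\subseteq M$ is \emph{large} if, for each associated prime $\eta$ of $M$ with $f\notin\eta$, one has $\kappa^hH_\eta\subseteq N_\eta$ for all $h\gg0$.
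\end{Def}

No exponent $t$ appears in this definition. Clearly the intersection of two large submodules is large, as is any submodule containing a large one. If $N$ is large, then so is $\kappa^nf^bN$ for all $n,b\geq0$, because $(\kappa^nf^bN)_\eta=\kappa^n(N_\eta)$ when $f\notin\eta$.

\begin{Le}\label{Large}
For $t>0$ the test module $\tau_t$ is the smallest large $\cC(t)$-submodule of $M$. In particular, $\tau_s\subseteq\tau_t$ for $s\geq t$.
\end{Le}
\begin{proof}
The condition at $\eta$ in Definition \ref{DefTau} says that $\cC(t)_+^hH_\eta\subseteq N_\eta$ for $h\gg0$. If $f\notin\eta$, then $f$ is a unit in $R_\eta$, so $\cC(t)_+^hH_\eta=\sum_{n\geq h}\kappa^nH_\eta=\kappa^hH_\eta$. If $f\in\eta$, then $f^bH_\eta=0$ for some $b$. As $\cC(t)_+^h$ lies in degrees $\geq h$, it kills $H_\eta$ once $tp^h\geq b$, and the condition is empty. This proves the first claim. For $s\geq t$ we have $\cC(s)\subseteq\cC(t)$, so $\tau_t$ is a large $\cC(s)$-submodule and thus contains $\tau_s$.
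\end{proof}

\section{Nilpotence of the graded pieces}

We keep the assumptions of the previous section. The next two lemmas prove \eqref{Star}.

\begin{Le}\label{Generation}
Let $t>0$ and let $L$ be a large submodule of $M$ contained in $\tau_t$. Then for every $m\geq1$
\[\tau_t=\sum_{n\geq m}\kappa^nf^{\lceil tp^n\rceil}L.\]
\end{Le}
\begin{proof}
The sum equals $\cC(t)_{\geq m}L$. It is a $\cC(t)$-submodule of $\tau_t$, since $\cC(t)_{\geq m}$ is an ideal of $\cC(t)$. It is large, since each summand is. By Lemma \ref{Large} it is all of $\tau_t$.
\end{proof}

\begin{Le}\label{Shift}
For $t>0$ and integers $e,a\geq0$ one has $\kappa^ef^a\tau_t=\tau_{(t+a)/p^e}$.
\end{Le}
\begin{proof}
Put $s=(t+a)/p^e$ and $L=\tau_t\cap\tau_s$. Then $L$ is large, so Lemma \ref{Generation} applies to it for both exponents. Since $f^a\kappa^n=\kappa^nf^{ap^n}$ and $ap^n+\lceil tp^n\rceil=\lceil sp^{n+e}\rceil$, we get
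\[\kappa^ef^a\tau_t=\sum_{n\geq1}\kappa^ef^a\kappa^nf^{\lceil tp^n\rceil}L=\sum_{n\geq1}\kappa^{n+e}f^{\lceil sp^{n+e}\rceil}L=\tau_s.\qedhere\]
\end{proof}

The map $\kappa^ef^a$ \emph{induces a Cartier structure} on $\tau_\mu/\tau_\lambda$ if it preserves $\tau_\mu$ and $\tau_\lambda$. This structure is \emph{nilpotent} if some iterate of the induced map is zero. For $a<0$ we let $\kappa^ef^a$ stand for any map that sends $f^{-a}m$ to $\kappa^e(m)$ for all $m\in\tau_\mu$, for instance the one computed in $M_f$ when $f$ is $M$-regular. The theorem of the introduction is the case $\mu=\lambda-\eps$ of the following

\begin{Theo}\label{Main}
Let $\lambda$ be an $F$-jumping number, let $0<\mu<\lambda$, and let $e\geq1$ and $a$ be integers. Then $\varphi=\kappa^ef^a$ induces a Cartier structure on $\tau_\mu/\tau_\lambda$ if and only if $a\geq\lceil\lambda(p^e-1)\rceil$. This structure is non-nilpotent if and only if $a=\lambda(p^e-1)$. Consequently, some pair $(e,a)$ gives a non-nilpotent structure if and only if $\lambda$ is rational with denominator prime to $p$.
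\end{Theo}
\begin{proof}
The filtration is non-increasing and jumps at $\lambda$, so for $t>0$
\begin{equation}\label{Jump}
\tau_t\subseteq\tau_\lambda\iff t\geq\lambda.
\end{equation}
Put $c=a/(p^e-1)$. The two conditions on $a$ in the statement read $c\geq\lambda$ and $c=\lambda$. For $a\geq0$, Lemma \ref{Shift} says that
\[\varphi\,\tau_t=\tau_{g(t)},\qquad\text{where}\quad g(t)=\frac{t+a}{p^e}=c+\frac{t-c}{p^e}.\]

If $0\leq c<\lambda$, then $g(\lambda)<\lambda$, so $\varphi$ does not preserve $\tau_\lambda$ by \eqref{Jump}. In particular $\kappa^e\tau_\lambda\not\subseteq\tau_\lambda$. This also rules out $a<0$, for then $\varphi\,\tau_\lambda\supseteq\varphi(f^{-a}\tau_\lambda)=\kappa^e\tau_\lambda$.

If $c\geq\lambda$, then $g(\mu)\geq\mu$ and $g(\lambda)\geq\lambda$, so $\varphi$ preserves $\tau_\mu$ and $\tau_\lambda$. By \eqref{Jump}, the iterate $\varphi^k$ vanishes on $\tau_\mu/\tau_\lambda$ if and only if
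\[g^k(\mu)=c-\frac{c-\mu}{p^{ek}}\geq\lambda.\]
The numbers $g^k(\mu)$ are smaller than $c$ and converge to $c$. So the inequality holds for some $k$ if $c>\lambda$, and for no $k$ if $c=\lambda$.

Finally, $\lambda(p^e-1)$ is an integer for some $e\geq1$ if and only if $\lambda$ is rational with denominator prime to $p$.
\end{proof}

We conclude by recovering \cite[Theorem 2.6]{St17} and the formula of \cite[Corollary 2.7]{St17}, without appealing to right-continuity of the filtration.

\begin{Theo}\label{Description}
Suppose that $f$ is $M$-regular and let $\lambda\geq0$. Then $\tau_\lambda=\kappa^ef^{\lceil\lambda p^e\rceil}\tau_0$ for all $e\gg0$. In particular, if $M$ is $F$-regular, that is, if $\tau_0=M$, then $\tau_\lambda=\kappa^ef^{\lceil\lambda p^e\rceil}M$ for all $e\gg0$.
\end{Theo}
\begin{proof}
The hypothesis $t>0$ was needed only for associated primes containing $f$. Here there are none, so Lemmas \ref{Large}, \ref{Generation} and \ref{Shift} hold for $t=0$ as well. Thus
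\[A_e:=\kappa^ef^{\lceil\lambda p^e\rceil}\tau_0=\tau_{\lceil\lambda p^e\rceil/p^e}.\]
The numbers $\lceil\lambda p^e\rceil/p^e$ are non-increasing and at least $\lambda$, so the $A_e$ form an ascending chain in $\tau_\lambda$. Lemma \ref{Generation} with $L=\tau_\lambda\subseteq\tau_0$ gives $\tau_\lambda\subseteq\sum_{e\geq1}A_e$. As $M$ is noetherian, $A_e=\tau_\lambda$ for $e\gg0$.
\end{proof}

\begin{thebibliography}{BMS09}

\bibitem[Bli13]{Bli13}
M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.

\bibitem[BMS09]{BMS09}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, \emph{$F$-thresholds of hypersurfaces}, Trans. Amer. Math. Soc. \textbf{361} (2009), 6549--6565.

\bibitem[BS19]{BS19}
M.~Blickle and A.~St\"abler, \emph{Functorial test modules}, J. Pure Appl. Algebra \textbf{223} (2019), arXiv:1605.09517.

\bibitem[KLZ09]{KLZ09}
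M.~Katzman, G.~Lyubeznik and W.~Zhang, \emph{On the discreteness and rationality of $F$-jumping coefficients}, J. Algebra \textbf{322} (2009), arXiv:0706.3028.

\bibitem[Sch11]{Sch11}
K.~Schwede, \emph{A note on discreteness of $F$-jumping numbers}, Proc. Amer. Math. Soc. \textbf{139} (2011), arXiv:1004.1377.

\bibitem[St16]{St16}
A.~St\"abler, \emph{$V$-filtrations in positive characteristic and test modules}, Trans. Amer. Math. Soc. \textbf{368} (2016), arXiv:1310.8549.

\bibitem[St17]{St17}
A.~St\"abler, \emph{The associated graded module of the test module filtration}, arXiv:1703.07391.

\bibitem[Tak26]{Tak26}
D.~Takeuchi, \emph{Bernstein--Sato theory for $\mathcal{D}$-modules in positive characteristic}, arXiv:2604.14584.

\end{thebibliography}
\end{document}
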